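\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cL}{{\cal L}}

\begin{document}

\title{Strangeness Production in Nuclear Matter for Arbitrary Equation of State and Expansion Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Strange particle yields from a fireball which freezes out in local chemical equilibrium are analyzed without specifying the equation of state (EoS) or the preceding expansion. For an isothermal, locally strangeness neutral freeze--out of a Boltzmann resonance gas it is shown that three non--strange yields confine the $K$, $\Lambda$ and $\Xi$ yields to explicit intervals, and that these intervals are optimal. At given non--strange yields the influence of the EoS is at most of third order in the spread of the baryon chemical potential. If this spread does not exceed $\pm100$~MeV at $T=150$~MeV, the kaon yields obey an EoS--independent linear sum rule to within $1.6\%$. No baryon inhomogeneity can raise the kaon yield above that of a uniform fireball with the same numbers of non--strange mesons and baryons. Bounds are also derived for a varying freeze--out temperature, for canonical strangeness conservation and for strangeness separation.
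\end{abstract}

\section{Introduction}

Whether baryon--rich matter deconfines through a first order transition or through a crossover is still an open question of strong interaction physics. Heavy ion collisions are the only means to study this matter in the laboratory, and strange particles have long been regarded as a probe of its state~\cite{KMR}. In particular, the maximum in the excitation function of the $K^+/\pi^+$ ratio has been interpreted as the onset of deconfinement~\cite{GG,NA61}. At the same time, the measured yields are close to those of a hadron resonance gas in chemical equilibrium over a wide range of energies~\cite{ABRS}. One would thus like to know how much information on the equation of state (EoS) such yields can retain.

Toneev, Nikonov, Friman, N\"orenberg and Redlich~\cite{Toneev} followed a uniform fireball through a one--dimensional isentropic expansion with four model EoS. The trajectories were very different, but the strangeness excitation functions nearly coincided. Three--dimensional hybrid~\cite{Stein} and three--fluid~\cite{Ivanov} calculations later found a similar insensitivity of the kaon yields. However, a bag model EoS gave fewer kaons in Ref.~\cite{Petersen}, and the antihyperon yields in Ref.~\cite{Ivanov} depend strongly on the scenario. Each of these studies compares a few EoS within one dynamical scheme.

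A realistic fireball is not uniform, and its inhomogeneity depends on the EoS. Sollfrank~\cite{Sollfrank} examined the isothermal freeze--out surface of a hydrodynamical simulation and found deviations of up to about $10\%$ from a uniform fireball, leaving other cases to be studied individually. Dumitru, Portugal and Zschiesche~\cite{DPZ,ZP} fitted data with Gaussian distributions of the freeze--out parameters and proposed the resulting change of the yields as a signal of a first order transition. To our knowledge, no bound valid for all EoS and all distributions has been given.

In this paper we derive such bounds. We first show that strangeness neutrality imposes differential inequalities on the strange chemical potential, which hold with all multistrange hyperons included and do not depend on the details of the mass spectrum. They lead to our main results: the optimal intervals (\ref{main}) and (\ref{MK}) for the strange yields at given non--strange yields, and the sum rule (\ref{rule}) with the explicit error (\ref{eps}). We then compare two arbitrary EoS at the same initial state. Finally, we discuss temperature variations, canonical suppression and strangeness separation.

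\section{Modelling the freeze--out of strongly interacting matter}

We assume that hadrons decouple in local chemical equilibrium with a common flow velocity $u^\mu$, and that matter crosses the freeze--out surface outwards. The $4\pi$ yields are then~\cite{Sollfrank,DPZ}
\begin{equation}
Y_i=\int dV\,n_i~,\qquad dV=u^\mu d\sigma_\mu\ge0~,
\label{CF}
\end{equation}
where $n_i$ are the rest frame densities. An average over events, as well as an excluded volume factor common to all species, can be absorbed in $dV$. Nothing is assumed about the earlier stages. They may involve a phase transition of any order, transverse flow, viscosity, shocks or spinodal decomposition.

Until Section~\ref{ext} we take the freeze--out to be isothermal and locally strangeness neutral, and we use the grand canonical ensemble. Hadrons which carry baryon number or strangeness obey Boltzmann statistics. As in Ref.~\cite{Toneev}, the isospin asymmetry is neglected.

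\subsection{Inhomogeneous hadron resonance gas}

We group hadrons and resonances into classes $i$ of equal baryon number $B_i$ and strangeness $S_i$. These are the non--strange mesons $M$, the $S=+1$ mesons $K$, the baryons $N,\Lambda,\Xi,\Omega$ with $k=0,1,2,3$ strange quarks, and the corresponding antiparticles. Thus $N$ includes the $\Delta$ and $\Lambda$ includes the $\Sigma$ states. With $x=\mu_B/T$ and $y=\mu_S/T$ the densities read
\begin{equation}
n_M=z_M~,\qquad n_{K,\bar K}=z_Ke^{\pm y}~,\qquad n_{k,\bar k}=z_ke^{\pm(x-ky)}~.
\label{dens}
\end{equation}
The positive coefficients $z$ depend on $T$ only. They may contain resonance widths, unobserved states or a constant strangeness saturation factor. The yield of any hadron after resonance decays is a linear combination of the class yields $Y_i$, with non--negative coefficients fixed by $T$ and the branching ratios. Bounds on the $Y_i$ therefore carry over to the final hadrons.

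Strangeness neutrality makes $y$ a function of $x$. The EoS and the dynamics then enter Eq.~(\ref{CF}) only through the volume $V=Y_M/z_M$ and the probability distribution of the fugacity $\lambda=e^x$ with respect to $dV/V$. We denote averages over this distribution by $\av{\dots}$. Two of them are fixed by the non--strange yields,
\begin{equation}
\lambda_+\equiv e^{x_+}=\av{\lambda}=\frac{Y_N}{z_0V}~,\qquad
\frac1{\lambda_-}\equiv e^{-x_-}=\av{\lambda^{-1}}=\frac{Y_{\bar N}}{z_0V}~.
\label{mom}
\end{equation}
By the Cauchy--Schwarz inequality
\begin{equation}
\Delta\equiv\frac{\lambda_+}{\lambda_-}=\frac{z_M^2}{z_0^2}\,\frac{Y_NY_{\bar N}}{Y_M^2}\ge1~,
\end{equation}
with equality only for a uniform fireball.

\subsection{Thermodynamics at strangeness neutrality}
\label{thermo}

Let $d$ and $t$ be the difference and the sum of the particle and antiparticle densities, e.g. $d_k=n_k-n_{\bar k}$ and $t_k=n_k+n_{\bar k}$. Sums over $k$ run from 1 to 3. The neutrality condition is
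\begin{equation}
n_S(x,y)=d_K-\sum_kk\,d_k=0~.
\label{neut}
\end{equation}
We have $n_S\to\pm\infty$ for $y\to\pm\infty$ and
\begin{equation}
\chi\equiv\frac{\partial n_S}{\partial y}=t_K+\sum_kk^2t_k>0~.
\end{equation}
Hence Eq.~(\ref{neut}) has a unique solution $y(x)$, which is smooth and odd. Along this solution $n_{\bar\imath}(x)=n_i(-x)$. Denoting total derivatives with respect to $x$ by a prime, one finds
\begin{equation}
c\equiv y'=\frac1\chi\sum_kk\,t_k>0~.
\label{c}
\end{equation}
This is the known relation between the slope of $\mu_S$ and the baryon--strangeness correlation~\cite{Baz,Fu}.

The only property of the spectrum needed in this section is
\begin{equation}
z_K>z_1-3z_3~,
\label{H}
\end{equation}
which by Eq.~(\ref{c}) is equivalent to $\mu_S/\mu_B<1/2$ at $\mu_B\to0$. Lattice QCD gives $\mu_S/\mu_B=0.2$--$0.3$ for $T=150$--$170$~MeV, and the resonance gas agrees with this within $15\%$~\cite{Baz}. Condition (\ref{H}) is thus fulfilled with a wide margin. We now estimate the first three derivatives of $y$, using the abbreviation $q=1-2c$.

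\medskip
(i) {\it The slope.} Let $x\ge0$. Then $n_S(x,0)\le0$, while
\[
n_S(x,x/2)=2(z_K-z_1+3z_3)\sinh(x/2)\ge0~.
\]
Consequently $0\le y\le x/2$ and $d_1,d_2\ge0$. From Eqs.~(\ref{c}) and (\ref{neut}) we obtain
\begin{align}
q\chi&=t_K-t_1+3t_3=2d_2+2(n_{\bar K}-n_{\bar\Lambda}+3n_\Omega)\nonumber\\
&=2d_2+2e^{-y}\left(z_K-z_1e^{2y-x}+3z_3e^{x-2y}\right)>2d_2\ge0~.
\label{qchi}
\end{align}
Since $c$ is even in $x$, it follows that for all $x$
\begin{equation}
0<c<\tfrac12~.
\label{P1}
\end{equation}

\medskip
(ii) {\it The curvature.} The densities satisfy $d_K'=ct_K$, $t_K'=cd_K$, $d_k'=(1-kc)t_k$ and $t_k'=(1-kc)d_k$. Differentiating $c\chi=\sum_kkt_k$ and eliminating $d_K$ with Eq.~(\ref{neut}) gives
\begin{equation}
c'\chi=\sum_kkA_kd_k~,\qquad \chi'=\sum_kkC_kd_k~,
\label{second}
\end{equation}
where $A_k=(1-kc)^2-c^2$ and $C_k=c+k(1-kc)=-\frac12\,dA_k/dc$. Explicitly,
\begin{equation}
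\begin{aligned}
A_1&=q~,&\quad A_2&=(1-c)(1-3c)~,&\quad A_3&=q(1-4c)~,\\
C_1&=1~,& C_2&=2-3c~,& C_3&=3-8c~.
\end{aligned}
\label{AC}
\end{equation}
We introduce $w_k=kt_k/(c\chi)$ and $v_k=kd_k/(c\chi)$, which obey $\sum_kw_k=1$ and $|v_k|\le w_k$, and put
\begin{equation}
a=\sum_kv_kA_k=\frac{c'}{c}~,\qquad b=\sum_kv_kC_k~.
\end{equation}
We claim that $|a|\le q$, that is
\begin{equation}
|c'|\le c\,(1-2c)\le\tfrac18~.
\label{P2}
\end{equation}

As $a$ is odd in $x$, it suffices to take $x\ge0$. For $c\le1/3$ all $|A_k|\le q$ and the claim follows. For $c>1/3$ we still have $|A_3|\le q$, while $v_2A_2\le0$, so that $a\le q$. For the lower bound we write
\[
-a\,c\chi=-q\,d_1+2(1-c)(3c-1)\,d_2+3q(4c-1)\,d_3~.
\]
The first term is not positive. The second is at most $(c-\frac14)q\chi$, by Eq.~(\ref{qchi}) and the identity $(1-c)(3c-1)=c-\frac14-3(c-\frac12)^2$. The third is at most $q\chi/4$, because $0<4c-1<1$ and $\chi\ge d_K+9d_3\ge12d_3$. The sum does not exceed $qc\chi$, which proves Eq.~(\ref{P2}).

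\medskip
(iii) {\it The third derivative.} Differentiating the first of Eqs.~(\ref{second}) and using the second one, we find
\begin{equation}
\frac{c''}{c}=\sum_kw_k(1-kc)A_k-3c\,ab=(1-c)q-3c\,(Q+ab)~,
\label{third}
\end{equation}
where $Q=w_2(1-c)q+2w_3q^2$. For $0<c<1/2$ the expressions (\ref{AC}) satisfy $|(1-kc)A_k|\le(1-c)q$ and $1-c+3c|C_k|\le2$ for each $k$. The first form of Eq.~(\ref{third}), together with $|a|\le q$, then yields
\begin{equation}
|c''|\le2cq\le\tfrac14~.
\label{P3}
\end{equation}

The three non--strange densities are proportional to $1$ and $e^{\pm x}$. They span the kernel of the operator $\cL f=f'''-f'$. For any class, with $u_i\equiv n_i'/n_i=B_i+cS_i$,
\begin{equation}
\frac{\cL n_i}{n_i}=u_i''+3u_iu_i'+u_i^3-u_i~.
\label{Ln}
\end{equation}
For kaons $u_K=c$, and Eq.~(\ref{third}) gives
\begin{equation}
\frac{\cL n_K}{n_K}=-3c^2\left[\,1-c+Q-a(1-b)\,\right]~.
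\label{LK}
\end{equation}
To determine the sign, we note that by Eq.~(\ref{AC})
\[
qb-a=v_2\left[(1-c)q+c^2\right]+2v_3q^2~,
\]
so that $|qb-a|\le Q+c^2$. With $|a|\le q$ this implies
\[
a(1-b)=a\Bigl(1-\frac aq\Bigr)-\frac aq\,(qb-a)\le\frac q4+c^2+Q\le\frac14+Q~.
\]
The bracket in Eq.~(\ref{LK}) is therefore at least $\frac34-c>\frac14$, and for all $x$
\begin{equation}
\cL n_K<-\tfrac34\,c^2n_K<0~.
\label{P4}
\end{equation}

We shall also need upper limits on the magnitudes,
\begin{equation}
|n_i'|\le\gamma_in_i~,\qquad|\cL n_i|\le\Gamma_in_i~.
\label{P5}
\end{equation}
For kaons, Eqs.~(\ref{P2}), (\ref{P3}) and (\ref{Ln}) bound $|\cL n_K|/n_K$ by $2cq+3c^2q+c-c^3=3c-c^2-7c^3$, which is largest at $c=1/3$. For hyperons we use $|u_k|<1$, $|u_k'|\le k/8$, $|u_k''|\le k/4$ and $|u_k^3-u_k|<2/5$. Thus, for particles and antiparticles alike, one may take
\begin{equation}
\gamma_K=\frac12~,\quad\Gamma_K=\frac{17}{27}~;\qquad
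\gamma_k=1~,\quad\Gamma_k=\frac{5k}8+\frac25~.
\label{const}
\end{equation}
These constants depend neither on the temperature nor on the spectrum.

\section{Strangeness production}

\subsection{Strangeness content at freeze--out}

The logarithmic slopes of the $K$, $\Lambda$ and $\Xi$ densities are $u_i=c$, $1-c$ and $1-2c$. In all three cases Eqs.~(\ref{P1}) and (\ref{P2}) give $0<u_i<1$ and $|u_i'|\le u_i(1-u_i)$. Therefore
\begin{equation}
\begin{aligned}
\lambda^2\,\frac{d^2n_i}{d\lambda^2}&=n_i\,(u_i'+u_i^2-u_i)\le0~,\\
\lambda^{-2}\,\frac{d^2n_i}{d(1/\lambda)^2}&=n_i\,(u_i'+u_i^2+u_i)\ge0~.
\end{aligned}
\label{conv}
\end{equation}
Each of these densities is concave in $\lambda$ and convex in $1/\lambda$. We apply Jensen's inequality in both variables and use Eq.~(\ref{mom}). The antiparticles follow by $x\to-x$. The result is that {\it for every EoS and every expansion dynamics}
\begin{equation}
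\begin{aligned}
Vn_i(x_-)&\le Y_i\le Vn_i(x_+)~,\\
Vn_{\bar\imath}(x_+)&\le Y_{\bar\imath}\le Vn_{\bar\imath}(x_-)~,
\end{aligned}
\qquad i=K,\Lambda,\Xi~.
\label{main}
\end{equation}
Each of these six yields lies between those of two uniform fireballs, one adjusted to the non--strange baryons and the other to the non--strange antibaryons. The $\Omega$ is not included, since its slope $1-3c$ can change sign. It is covered by the sum rule of Section~\ref{sumrule}.

The intervals (\ref{main}) cannot be narrowed without further information. Let $\Delta>1$ and choose $\lambda_0>0$ outside $[\lambda_-,\lambda_+]$. Consider a fireball with fugacity $\lambda_0$ in a fraction $p$ of its volume and $\lambda_*$ in the remainder, where
\begin{equation}
\lambda_*=\frac{\lambda_+-\lambda_0}{1-\lambda_0/\lambda_-}~,\qquad
p=\frac{\lambda_*-\lambda_+}{\lambda_*-\lambda_0}~.
\label{two}
\end{equation}
The points $\lambda_0$ and $\lambda_*$ lie on opposite sides of $[\lambda_-,\lambda_+]$, so that $0<p<1$. The choice of $p$ gives $\av{\lambda}=\lambda_+$, and the identity $\av{(\lambda-\lambda_0)(\lambda-\lambda_*)/\lambda}=0$ then gives $\av{1/\lambda}=1/\lambda_-$. This fireball thus has the prescribed non--strange yields. Its strange yields are
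\begin{equation}
Y_i[\lambda_0]=V\left[\,p\,n_i(\ln\lambda_0)+(1-p)\,n_i(\ln\lambda_*)\right]~.
\end{equation}
For $\lambda_0\to0$ one has $\lambda_*\to\lambda_+$ and $p=O(\lambda_0)$. For $\lambda_0\to\infty$ one has $\lambda_*\to\lambda_-$ and $p=O(1/\lambda_0)$. All strange densities are $o(e^{|x|})$, because $|y|\le|x|/2$ and because Eq.~(\ref{neut}) forces $y\to\pm\infty$ for $x\to\pm\infty$. The first term therefore vanishes in both limits, and both ends of each interval are approached.

The width of the intervals is controlled by $\Delta$. Let $x_0=\frac12\ln(Y_N/Y_{\bar N})$, so that $x_\pm=x_0\pm\frac12\ln\Delta$. Since $c<1/2$, Eq.~(\ref{main}) implies
\begin{equation}
\Delta^{-1/4}\le\frac{Y_i}{Vn_i(x_0)}\le\Delta^{1/4}~,\qquad i=K,\bar K~.
\label{quarter}
\end{equation}
For $\Lambda$, $\Xi$ and their antiparticles the same holds with the exponent $1/2$. In the strongly inhomogeneous S+S simulation of Ref.~\cite{Sollfrank} the antiproton yield is $0.879$, compared with $0.665$ for a uniform fireball of the same $V$ and $\av{\lambda}$. Up to feed--down this means $\Delta\simeq1.32$, for which Eq.~(\ref{quarter}) allows deviations of about $7\%$.

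The upper bound on $Y_K$ does not involve the antibaryons. It states that, at given $T$, $Y_M$ and $Y_N$, {\it the uniform fireball produces the largest number of kaons}. Under the present freeze--out conditions, the baryon clumping expected from a first order transition can thus lower the kaon yield but cannot generate an excess.

The kaon intervals shrink if the fugacity is known to lie in a range $[\lambda_1,\lambda_2]$. For $\Delta>1$ the exact extremes are
\begin{equation}
Y_K[\lambda_2]\le Y_K\le Y_K[\lambda_1]~,\qquad
Y_{\bar K}[\lambda_1]\le Y_{\bar K}\le Y_{\bar K}[\lambda_2]~.
\label{MK}
\end{equation}
We prove this by the classical Markov--Krein argument~\cite{KS}, which applies because of Eq.~(\ref{P4}). Let $\lambda_0$ be $\lambda_1$ or $\lambda_2$. Then $\lambda_*$ is the mean of $\lambda$ in the actual fireball, taken with the weight $|\lambda-\lambda_0|/\lambda$. It therefore lies in the allowed range. The function $g(\lambda)=\lambda n_K$ has
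\[
\frac{d^3g}{d\lambda^3}=\frac{\cL n_K}{\lambda^2}<0~.
\]
Let $P$ be the quadratic polynomial which equals $g$ at $\lambda_0$ and is tangent to it at $\lambda_*$. By the remainder formula of Hermite interpolation, $g-P$ has the sign of $-(\lambda-\lambda_0)(\lambda-\lambda_*)^2$. Hence $n_K\le P/\lambda$ on the whole range if $\lambda_0=\lambda_1$, and $n_K\ge P/\lambda$ if $\lambda_0=\lambda_2$. The average of $P/\lambda$ depends only on the moments (\ref{mom}). It can thus be evaluated for the fireball (\ref{two}), where it equals $Y_K[\lambda_0]/V$. For antikaons $\cL n_{\bar K}>0$ and the inequalities are reversed. This proves Eq.~(\ref{MK}) and shows that its limits are attained by fireballs made of two kinds of domains.

\subsection{Sum rules for strange particle yields}
\label{sumrule}

We now estimate in closed form how much freedom is left to the EoS. Suppose that $|x-x_c|\le L$ on the freeze--out surface, and put $\xi=x-x_c$ and $l=\sqrt3L/2$. Let $n_i^0$ and $n_i^\pm$ be the densities at $\xi=0$ and $\xi=\pm l$. The combination of $1$ and $e^{\pm x}$ which takes these three values is
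\begin{equation}
\Pi_i=n_i^0+\frac{n_i^+-n_i^-}{2\sinh l}\,\sinh\xi
+\frac{n_i^++n_i^--2n_i^0}{2(\cosh l-1)}\,(\cosh\xi-1)~.
\end{equation}
It can be written as $\Pi_i=\alpha_in_M+\beta_in_N+\bar\beta_in_{\bar N}$. The constants $\alpha_i$, $\beta_i$ and $\bar\beta_i$ are fixed by $T$, $x_c$, $L$ and the hadron spectrum.

The remainder follows from a generalized Rolle theorem~\cite{Polya}. The function
\[
E(\xi)=\xi-l\,\frac{\sinh\xi}{\sinh l}
\]
vanishes only at the three nodes and satisfies $\cL E=-1$. For any other point $x$ of the range, choose the constant $\rho$ such that $n_i-\Pi_i-\rho E$ vanishes also at $x$. This function has four zeros. Now $\cL=D(D-1)(D+1)$ with $D=d/dx$, and $(D\mp1)f=e^{\pm x}D(e^{\mp x}f)$. Applying Rolle's theorem three times we find a point $\bar x$ in the range with $\cL n_i(\bar x)+\rho=0$, that is
\begin{equation}
n_i(x)-\Pi_i(x)=-E(\xi)\,\cL n_i(\bar x)~.
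\label{rem}
\end{equation}

By Eq.~(\ref{P5}), $|\cL n_i(\bar x)|\le\Gamma_ie^{2\gamma_iL}n_i(x)$. To bound $E$, we note that the derivative of $\ln(\sinh\xi/\xi)$ with respect to $\xi^2$ equals $(\coth\xi-1/\xi)/(2\xi)$ and lies between $0$ and $1/6$. For $|\xi|\le l$ this gives $|E|\le|\xi|(l^2-\xi^2)/6\le L^3/24$. For $l\le|\xi|\le L$ it gives $|E|\le L(e^{L^2/24}-1)$, which is the larger of the two bounds. Integrating Eq.~(\ref{rem}) over the freeze--out surface we obtain the sum rule
\begin{equation}
\left|\,Y_i-\alpha_iY_M-\beta_iY_N-\bar\beta_iY_{\bar N}\,\right|\le\epsilon_i\,Y_i
\label{rule}
\end{equation}
for all strange classes, with
\begin{equation}
\epsilon_i=\Gamma_i\,e^{2\gamma_iL}\,L\left(e^{L^2/24}-1\right)=\frac{\Gamma_i}{24}\,L^3+O(L^4)~.
\label{eps}
\end{equation}
Values of $\epsilon_i$ are listed in Table~\ref{tab}. They are worst cases over all EoS, all dynamics and all spectra obeying Eq.~(\ref{H}). For much wider ranges of $\mu_B$, the intervals (\ref{main}) and (\ref{MK}) are the more useful statements.

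\begin{table}[htb]
\begin{center}
\begin{tabular}{cc|cccc}
\hline
$L$ & range of $\mu_B$ & $K,\bar K$ & $\Lambda,\bar\Lambda$ & $\Xi,\bar\Xi$ & $\Omega,\bar\Omega$\\
\hline
$1/3$ & $\pm50$ MeV & $0.14\%$ & $0.31\%$ & $0.50\%$ & $0.69\%$\\
$2/3$ & $\pm100$ MeV & $1.6\%$ & $4.9\%$ & $7.8\%$ & $11\%$\\
\hline
\end{tabular}
\caption{The bound (\ref{eps}) with the constants (\ref{const}), rounded upwards. The range of $\mu_B$ refers to $T=150$~MeV, and its central value is arbitrary.}
\label{tab}
\end{center}
\end{table}

The cubic order cannot be improved for kaons. Take four points with spacing $\tau=2L/3$ which span the range. Let one fireball occupy the first and the third point with volumes in the ratio $1:(1+2\cosh\tau)$, and let another one of equal volume be its mirror image. The two have the same $\av{e^{\pm x}}$, while their values of $\av{x}$ differ by $\tau\tanh^2(\tau/2)$. We repeat the derivation of Eq.~(\ref{rem}) with three of the four points as nodes, and with $E$ the interpolation remainder of the function $x$. It shows that the two kaon yields differ by
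\[
V\,|\cL n_K(\bar x)|\,\tau\tanh^2(\tau/2)\simeq\tfrac2{27}\,L^3\,V\,|\cL n_K|~,
\]
and the coefficient of $L^3$ is non--zero by Eq.~(\ref{P4}).

The single yields change already at second order in the width of the distribution, which is the effect studied in Refs.~\cite{Sollfrank,DPZ}. Equation (\ref{rule}) shows that the second order change of the strange yields is completely determined by that of the non--strange ones.

\subsection{Strangeness evolution in isentropic expansion}
\label{isen}

So far different EoS were compared at equal non--strange yields. In Ref.~\cite{Toneev} they are compared at a given beam energy, where the non--strange yields may differ as well. For an ideal fluid this difference can also be bounded.

Consider two EoS, I and II, which reduce to the gas (\ref{dens}) on the freeze--out isotherm. Both expansions start from the same profiles of energy density, baryon density $n_B>0$ and velocity. The flow is three--dimensional and free of shocks, and each fluid element freezes out once. An element then conserves its baryon number $dB$ and its entropy per baryon $\sigma=s/n_B$, so that
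\begin{equation}
Y_i=\int dB\,\nu_i(\sigma)~,\qquad\nu_i=n_i/n_B~.
\end{equation}
The flow pattern has dropped out, as is well known for a uniform fireball~\cite{CR}.

Let $h_i(T)$ be the enthalpy per particle of class $i$ in units of $T$. We use two further properties of the spectrum, $z_0\ge z_2+2z_3$ and $h_k\ge h_N$, which reflect the larger masses of the hyperons. With $t_0=n_N+n_{\bar N}$, the first one gives for $x>0$
\[
n_B'=(1-c)\Bigl(t_0+\sum_kt_k\Bigr)+c\,(t_0-t_2-2t_3)>(1-c)\,n_B~,
\]
where we used $|x-ky|\le x$. By Eq.~(\ref{P1}), $u_i\le1-c$ for every class except $N$. Thus all $\nu_i$ with $i\ne N$ decrease with $x$. From $s=\sum_ih_in_i-xn_B$ and $\sum_iB_i\nu_i=1$ we have
\begin{equation}
\sigma=h_N-x+\sum_{i\ne N}(h_i-B_ih_N)\,\nu_i~.
\label{sig}
\end{equation}
The coefficients in the sum are non--negative, so no term on the right hand side increases with $x$. The absolute changes of these terms therefore add up to the absolute change of $\sigma$. Integrating over $dB$ we find
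\begin{equation}
\sum_{i\ne N}(h_i-B_ih_N)\,\bigl|Y_i^{\rm I}-Y_i^{\rm II}\bigr|
\le\int dV_0\,\bigl|s^{\rm I}-s^{\rm II}\bigr|~,
\label{ent}
\end{equation}
where the integral extends over the initial state.

There is also a bound on the relative changes. For $i=K,\Lambda,\Xi$ we have $0<u_i<n_B'/n_B$, so that $\ln\nu_i$ varies more slowly than $\ln\nu_M$. Suppose that in every element $|\sigma^{\rm I}-\sigma^{\rm II}|$ is at most a fraction $\theta$ of the meson entropy per baryon, $h_M\min(\nu_M^{\rm I},\nu_M^{\rm II})$. By Eq.~(\ref{sig}), $\nu_M$ then changes by at most a factor $1+\theta$, and hence
\begin{equation}
\frac1{1+\theta}\le\frac{Y_i^{\rm I}}{Y_i^{\rm II}}\le1+\theta~,\qquad i=M,K,\Lambda,\Xi~.
\end{equation}
Only the initial entropy appears in these bounds, however different the two trajectories may be.

\subsection{Other freeze--out conditions and strangeness separation}
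\label{ext}

We now relax, one at a time, the assumptions of a constant temperature, of the grand canonical ensemble and of local neutrality.

\medskip
(i) {\it Varying temperature.} If the freeze--out occurs at fixed energy density, as in Ref.~\cite{Toneev}, or if there are hot spots, as in Ref.~\cite{DPZ}, then $T$ varies over the surface. Let $T$ and $x$ have any joint distribution, and choose constants such that on the surface
\begin{equation}
\kappa_1\le\kappa\equiv\frac{z_K}{z_M}\le\kappa_2~,\qquad
e^{-\delta}\eta_k\le\frac{z_k}{z_0}\le e^{\delta}\eta_k~,\qquad
\frac{z_0}{z_M}\ge\omega~.
\label{win}
\end{equation}
Let $y_1(x)$ and $y_2(x)$ solve Eq.~(\ref{neut}) for the auxiliary spectra with $z_k=\omega\eta_k$ and $z_K=\kappa_1$ or $\kappa_2$. We assume that these spectra obey Eq.~(\ref{H}). Then
\begin{equation}
\begin{aligned}
\kappa_1e^{y_1(X_-)}&\le Y_K/Y_M\le\kappa_2e^{y_2(X_+)}~,\\
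\kappa_1e^{-y_1(X_+)}&\le Y_{\bar K}/Y_M\le\kappa_2e^{-y_2(X_-)}~,
\end{aligned}
\label{Tvar}
\end{equation}
where $e^{X_+}=e^\delta Y_N/(\omega Y_M)$ and $e^{-X_-}=e^\delta Y_{\bar N}/(\omega Y_M)$.

To see this, divide Eq.~(\ref{neut}) by $n_M$:
\[
\kappa\,(e^y-e^{-y})=\sum_kk\,(f_ke^{-ky}-\bar f_ke^{ky})~,
\]
with $f_k=z_ke^{x}/z_M$ and $\bar f_k=z_ke^{-x}/z_M$. Regard $\kappa$, $f_k$ and $\bar f_k$ as independent variables. The solution $y$ increases with $f_k$ and decreases with $\bar f_k$. Furthermore $|\partial y/\partial\ln\kappa|=|d_K|/\chi<1$, so that both $\kappa e^y$ and $\kappa e^{-y}$ increase with $\kappa$. In terms of $\tilde\lambda=e^\delta n_N/(\omega n_M)$, Eq.~(\ref{win}) gives $f_k\le\omega\eta_k\tilde\lambda$ and $\bar f_k\ge\omega\eta_k/\tilde\lambda$. At each point of the surface we thus have
\[
n_K/n_M\le\kappa_2e^{y_2(\ln\tilde\lambda)}~,\qquad
n_{\bar K}/n_M\ge\kappa_1e^{-y_1(\ln\tilde\lambda)}~.
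\]
By Eq.~(\ref{conv}) the first bound is concave and the second convex in $\tilde\lambda$. Averaging with the weight $n_MdV/Y_M$ gives the two inequalities which contain $X_+$. The other two follow by charge conjugation. When the temperature range shrinks to a point, Eq.~(\ref{Tvar}) reduces to Eq.~(\ref{main}).

A sum rule of cubic accuracy also survives whenever the freeze--out states form a smooth family labelled by $x$. This includes a fixed energy density, quantum statistics and a fixed local charge to baryon ratio. If the Wronskian of $n_M$, $n_N$ and $n_{\bar N}$ along the family does not vanish at $x_c$, a linear combination of them matches $n_i$ and its first two derivatives there. Taylor's theorem then gives Eq.~(\ref{rule}) with $\epsilon_i=O(L^3)$. The constant is, however, no longer universal, and Table~\ref{tab} does not apply.

\medskip
(ii) {\it Canonical suppression.} At low energies strangeness has to be conserved exactly within a correlation volume $V_c$, which we take to be constant over the surface. Neglecting multistrange hyperons, as in Ref.~\cite{Toneev}, one has~\cite{HR,CRS}
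\begin{equation}
n_K^C=z_K\sqrt{\frac{W_-}{W_+}}\;\frac{I_1(Z)}{I_0(Z)}~,\qquad
n_\Lambda^C=z_1\lambda\sqrt{\frac{W_+}{W_-}}\;\frac{I_1(Z)}{I_0(Z)}~,
\end{equation}
where $W_\pm=z_K+z_1\lambda^{\mp1}$ and $Z=2V_c\sqrt{W_+W_-}$. The product formula for $I_0$~\cite{Watson} gives $I_1(Z)/I_0(Z)=\sum_m2Z/(Z^2+j_m^2)$, with $j_m$ the positive zeros of $J_0$. Therefore
\begin{equation}
n_K^C=\frac{z_K}{V_c}\sum_m\left[\,z_K+\frac{z_1}\lambda+\frac{r_m}{z_K+z_1\lambda}\,\right]^{-1},
\qquad r_m=\frac{j_m^2}{4V_c^2}~.
\end{equation}
The density $n_\Lambda^C$ is obtained by exchanging $z_K$ and $z_1$.

Each bracket is positive and concave in $1/\lambda$, so its inverse is convex in $1/\lambda$. Each term can also be written as $(1/F_1+1/F_2)^{-1}$, where $F_1=\lambda/(z_K\lambda+z_1)$ and $F_2=(z_K+z_1\lambda)/r_m$ are concave in $\lambda$. Since $(1/F_1+1/F_2)^{-1}$ is a concave and increasing function of $(F_1,F_2)$, the term is concave in $\lambda$. These are the two properties used in Eq.~(\ref{main}). The intervals for $K$, $\Lambda$ and their antiparticles thus remain valid with the canonical densities, for every $V_c$.

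\medskip
(iii) {\it Strangeness separation.} Phase coexistence can separate strangeness from antistrangeness~\cite{GKS,Toneev}, and spinodal decomposition can trap it in domains~\cite{KMaR}. If this persists until freeze--out, $n_S$ vanishes only after integration over the surface. The amount of separated strangeness is
\begin{equation}
S_{\rm sep}=\frac12\int dV\,|n_S|~.
\end{equation}
At fixed $x$ the non--strange densities do not depend on $n_S$. The strange ones obey
\[
0\le S_i\,\frac{\partial n_i}{\partial n_S}=\frac{S_i^2n_i}{\chi}\le1~.
\]
Compare the fireball with a locally neutral one which has the same $V$ and the same distribution of $x$. The regions with $n_S>0$ raise $S_iY_i$ by at most $S_{\rm sep}$, and those with $n_S<0$ lower it by at most the same amount. Consequently, if $Y_i$ lies a distance $\delta Y_i$ outside the interval (\ref{main}) or (\ref{MK}), then
\begin{equation}
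S_{\rm sep}\ge|S_i|\,\delta Y_i~.
\label{sep}
\end{equation}
Within an isothermal equilibrium freeze--out, a kaon excess over the uniform fireball therefore requires strangeness separation and gives a lower limit on its size. This is in line with Ref.~\cite{ZP}, where the fits became sensitive to the width in $\mu_B$ once local neutrality was given up.

\section{Summary and conclusions}

We have studied how strongly the EoS and the expansion dynamics can influence strange particle yields when hadrons decouple in local chemical equilibrium. The weak dependence observed in Ref.~\cite{Toneev} for four models and a uniform fireball has been replaced by inequalities which hold for every EoS and for inhomogeneous fireballs.

The derivation rests on the strangeness neutrality of the resonance gas. The single condition $\mu_S/\mu_B<1/2$ at vanishing baryon density bounds the first three derivatives of $\mu_S(\mu_B)$ at all densities. For an isothermal freeze--out, the yields of non--strange mesons, baryons and antibaryons then confine the $K$, $\Lambda$ and $\Xi$ yields to optimal intervals. They determine all strange yields up to terms of third order in the spread of $\mu_B/T$. At given numbers of non--strange mesons and baryons, the uniform fireball gives the largest kaon yield.

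The non--strange yields themselves do depend on the EoS. For ideal flow we have bounded the resulting change of the multiplicities by the difference of the initial entropies. For dissipative flow our bounds are conditional on the non--strange yields. We have also obtained kaon bounds for an arbitrary temperature profile, shown that the intervals for singly strange hadrons survive canonical suppression, and related a violation of the intervals to the amount of separated strangeness.

The universal constants refer to $4\pi$ yields, Boltzmann statistics and isospin symmetric matter. A comparison with data at the percent level, which we have not attempted, would require the corresponding corrections, as well as control of the freeze--out temperature and of late baryon annihilation. The results do not apply where strangeness fails to reach the assumed freeze--out distribution. This is the case near the production threshold, where transport calculations do find a sensitivity to the EoS~\cite{LSB}.

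\end{document}
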